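\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}

\newtheorem{theorem}{Theorem}
\newtheorem*{mainA}{Theorem A}
\newtheorem*{mainB}{Theorem B}
\newtheorem*{mainC}{Theorem C}
\newtheorem*{conj}{Sierra-Walton Conjecture}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}

\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Der}{\operatorname{Der}}
\newcommand{\Vect}{\operatorname{Vect}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\cD}{\mathscr D}
\newcommand{\cL}{\mathcal L}
\newcommand{\fG}{\mathfrak G}
\newcommand{\fH}{\mathfrak H}
\newcommand{\fS}{\mathfrak S}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fc}{\mathfrak c}
\newcommand{\ff}{\mathfrak f}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fr}{\mathfrak r}

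\begin{document}

\title[Coadjoint orbits of weakly Noetherian Lie algebras]{Coadjoint orbits of weakly Noetherian Lie algebras\\ and the Sierra-Walton Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the shape of the prime Poisson ideals in the symmetric algebra of an arbitrary weakly Noetherian complex Lie algebra. By Theorem A, each of them defines a cylinder over a finite dimensional variety. In particular, a coadjoint orbit of a just-infinite weakly Noetherian Lie algebra is dense or has a finite dimensional closure.

Theorem B is a recognition theorem which requires no grading and no growth condition. A just-infinite strongly Noetherian complex Lie algebra $\fG$ is commensurable with a Krichever-Novikov algebra if and only if $S(\fG)$ has a nonzero prime Poisson ideal meeting $\fG$ trivially.

Theorem C, valid over any field of characteristic zero, settles one of the three cases to which Mathieu reduced the Sierra-Walton conjecture. In the two other cases, Theorem B proves the conjecture over $\mathbb C$ unless all nonzero prime Poisson ideals come from finite dimensional quotients.
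\end{abstract}

\maketitle

\section*{Introduction}

\subsection{General introduction}

Let $K$ be a field of characteristic zero. Following Mathieu \cite{Ma}, a Lie algebra $\fG$ is {\it weakly Noetherian} if all its subalgebras have a finite dimensional abelianization. It is {\it strongly Noetherian} if all its subalgebras are finitely generated. The basic infinite dimensional examples are the Krichever-Novikov algebras $\Vect_X$, which consist of the vector fields on a smooth irreducible affine curve $X$.

Mathieu described the ideal structure of these Lie algebras. He also classified the perfect $\mathbb Z^n$-graded ones which remain weakly Noetherian over finite extensions of $K$: their infinite dimensional constituents are Witt and Virasoro algebras. Without a grading, the infinite dimensional constituents are not identified. So we ask:

\smallskip
\centerline{\it Where does the curve come from, when there is no grading?}
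\smallskip

We look for it in the coadjoint representation. The symmetric algebra $S(\fG)$ is a Poisson algebra, and its prime Poisson ideals play the role of the irreducible invariant subvarieties of $\fG^*$. An obvious way to get such a subvariety is to choose an ideal $\fa$ of $\fG$ and to pull back a finite dimensional invariant subvariety of $\fa^*$. Our first result says that there is no other way.

\begin{mainA}
Assume that $K$ is algebraically closed and uncountable. Let $\fG$ be a weakly Noetherian Lie algebra and let $P$ be a prime Poisson ideal of $S(\fG)$. There is an ideal $\fa$ of $\fG$ such that
\begin{enumerate}
\item[(a)] $P$ is generated by $P\cap S(\fa)$, and
\item[(b)] $S(\fa)/(P\cap S(\fa))$ has finite transcendence degree over $K$.
\end{enumerate}
\end{mainA}

Suppose that $\fG$ is {\it just-infinite}, i.e. it is infinite dimensional and its nonzero ideals have finite codimension. Then $S(\fG)/P$ has finite transcendence degree as soon as $P\neq0$. Thus a single equation forces an irreducible invariant subvariety of $\fG^*$ to be finite dimensional.

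For the Witt and Virasoro algebras, this phenomenon was found by Iyudu and Sierra \cite{IS}, who do not need $P$ to be prime. The corresponding orbits were determined by Petukhov and Sierra \cite{PS}. Theorem A shows that, for prime ideals, it follows from weak Noetherianity alone. Its form recalls Roseblade's control theorem for group rings \cite{Ro}.

The second result identifies the Lie algebras for which such an equation exists.

\begin{mainB}
Assume that $K$ is algebraically closed and uncountable. For a just-infinite strongly Noetherian Lie algebra $\fG$, the following conditions are equivalent:
\begin{enumerate}
\item[(a)] $S(\fG)$ has a prime Poisson ideal $P\neq0$ with $P\cap\fG=0$,
\item[(b)] $\fG$ embeds in $\Der_K F$, for some field extension $F$ of $K$, in such a way that $F\otimes\fG\to\Der_K F$ is not injective,
\item[(c)] $\fG$ is commensurable with a Krichever-Novikov algebra.
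\end{enumerate}
\end{mainB}

In Condition (b), neither the transcendence degree of $F$ nor the rank of $\fG$ over $F$ is assumed to be finite. One linear relation is enough to produce the curve.

\subsection{Relation with the Sierra-Walton conjecture}

The notions above were introduced to study the following problem, which goes back to Amayo and Stewart \cite{AS}.

\begin{conj}
A Lie algebra $\fG$ whose enveloping algebra $U(\fG)$ is Noetherian has finite dimension.
\end{conj}

Sierra and Walton \cite{SW} treated the Witt algebra. The conjecture is also known for the Krichever-Novikov algebras and their subalgebras \cite{Bu,BI}, for various Lie algebras of derivations \cite{BB}, and for simple or perfect $\mathbb Z^n$-graded Lie algebras \cite{AM,Ma}. In general, Mathieu reduced it to just-infinite Lie algebras of three types: simple (type A), residually nilpotent (type B), and residually semisimple (type C). We settle the last case.

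\begin{mainC}
Let $K$ be any field of characteristic zero. If $U(\fG)$ is Noetherian, then only finitely many ideals $\fm$ of $\fG$ have a simple finite dimensional quotient $\fG/\fm$.

In particular, the Sierra-Walton conjecture holds for all residually semisimple Lie algebras.
\end{mainC}

Over $\mathbb C$, Theorem B proves the conjecture for every just-infinite Lie algebra satisfying Condition (a) or (b). We do not prove the conjecture in full. What remains is described in Corollary \ref{2cases}: it is the case of the simple or residually nilpotent Lie algebras whose nonzero prime Poisson ideals all come from finite dimensional quotients.

\subsection{The ideas of the proofs}

Let $\fn$ be the conormal space to an invariant subvariety of $\fG^*$ at its generic point. It is a Lie subalgebra, defined over the function field $F$ of the subvariety. A polynomial involves only finitely many variables, and it follows that each element of $\fn$ acts on $(F\otimes\fG)/\fn$ with {\it finite rank}. The key step, Proposition \ref{key}, shows that such a subalgebra has finite codimension in an ideal defined over $K$. It can be compared with the theorem of Bergman and Lenstra \cite{BL} on subgroups close to normal subgroups. Theorem A follows.

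For Theorem B, we use Theorem A and Cartan's classification to find a subalgebra $\cL$ of finite codimension which is dense in a Lie algebra of Cartan type. A second application of Theorem A realizes $\cL$ as a space of functions on an affine variety. We then show that no nonzero element of $\cL$ vanishes to order four along a well chosen curve. Hence $\cL$ has linear growth, and this leaves only the vector fields on a curve.

Theorem C is independent and its proof is short. Each simple finite dimensional quotient provides a Killing form, and the invariant forms are controlled by two homology groups.

\subsection{Organization of the paper}

Section \ref{Def} fixes the notations and states the results that we quote. Section \ref{Ex} shows the role of the hypotheses. Parts A, B and C contain the proofs of the three theorems, and Section \ref{Concl} draws the consequences for the conjecture.

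\section{Main Definitions and Notations}\label{Def}

\subsection{Noetherian Lie algebras}

For a field extension $F$ of $K$, we write $\fG_F$ for the Lie $F$-algebra $F\otimes\fG$. A {\it section} of $\fG$ is a quotient of a subalgebra. Two Lie algebras are {\it commensurable} if they have isomorphic subalgebras of finite codimension. An ideal is {\it characteristic} if all derivations preserve it. We call $\fG$ {\it residually semisimple} if its simple finite dimensional quotients separate its elements.

Let $\fG$ be weakly Noetherian. Then its sections are weakly Noetherian, its abelian sections are finite dimensional, and the terms $\cD^k\fG$ of its derived series have finite codimension. If $U(\fG)$ is Noetherian, the Poincar\'e-Birkhoff-Witt theorem shows that $\fG$ is strongly Noetherian and that its sections have Noetherian enveloping algebras.

\begin{theorem}\cite[Sections 6, 7 and 9]{Ma}\label{mathieu}
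Let $\fG$ be a weakly Noetherian Lie algebra.
\begin{enumerate}
\item[(a)] For each integer $d>1$, the maximal ideals of codimension $d$ are finite in number, and they are characteristic.
\item[(b)] If $\fG$ is strongly Noetherian and infinite dimensional, it has a just-infinite section which is simple, residually nilpotent or residually semisimple.
\end{enumerate}
\end{theorem}

\subsection{Coadjoint action and Poisson ideals}

The coadjoint action is given by $(x\chi)(y)=-\chi([x,y])$. The stabilizer $\fG^\chi$ of $\chi\in\fG^*$ is the kernel of the form $\chi([\,,])$, and its codimension is the {\it rank} of $\chi$.

A {\it Poisson ideal} of $S(\fG)$ is an ideal stable under the adjoint action of $\fG$. The largest Poisson ideal contained in a prime ideal is prime \cite[3.3.2]{Di}. In particular, the largest Poisson ideal $P(\chi)$ vanishing at $\chi$ is prime. By definition, it is the ideal of the closure of the coadjoint orbit of $\chi$.

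A {\it bracket minor of size $r$} is an element $\det([x_i,y_j])_{1\le i,j\le r}$ of $S(\fG)$, where $x_i,y_j\in\fG$. The bracket minors of size $r$ span a $\fG$-submodule. They all vanish at $\chi$ exactly when $\chi$ has rank $<r$.

\subsection{Lie algebras of vector fields}

Let $K$ be algebraically closed, and set $W_n=\Der K[[t_1,\dots,t_n]]$, with its usual topology. Let $S_n$, for $n\ge2$, and $H_n$, for $n$ even, be the subalgebras which annihilate the standard volume form and the standard symplectic form. Let $CS_n$ and $CH_n$ be the subalgebras which multiply these forms by constants. For $n\geq 3$ odd, let $K_n$ be the Lie algebra of contact vector fields. We call $W_n$, $S_n$, $H_n$ and $K_n$ the {\it Cartan algebras}. They are topologically perfect.

The next statement is Cartan's classification, see \cite{Gu} for an algebraic proof.

\begin{theorem}\label{cartan}
Let $\cL$ be an infinite dimensional Lie algebra. Assume that $\cL$ has a maximal subalgebra of finite codimension $n$ which contains no nonzero ideal of $\cL$. Then $\cL$ is isomorphic to a dense subalgebra of $W_n$, $S_n$, $CS_n$, $H_n$, $CH_n$ or $K_n$.
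\end{theorem}

\begin{theorem}\cite{BI}\label{BI}
Let $\cL$ be an infinite dimensional subalgebra of a Krichever-Novikov algebra. Then $\cL$ embeds with finite codimension in some Krichever-Novikov algebra, and $U(\cL)$ is not Noetherian.
\end{theorem}

\section{Examples of non-Noetherian Lie algebras}\label{Ex}

The conclusions of the three theorems fail without a Noetherian hypothesis, even for just-infinite Lie algebras.

\begin{enumerate}
\item[(a)] The Lie algebra $\mathfrak{sl}_\infty$ is simple. The matrices of rank at most one define an invariant subvariety of its dual, see \cite{PP}. This subvariety is proper and infinite dimensional, in contrast with Theorem A.
\item[(b)] The simple Lie algebra $\Der K[t_1,t_2]$ satisfies Conditions (a) and (b) of Theorem B, but not Condition (c).
\item[(c)] The Lie algebra $\mathfrak{sl}_2\otimes K[t]$ has infinitely many maximal ideals with quotient $\mathfrak{sl}_2$.
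\end{enumerate}

\part*{Part A: Proof of Theorem A}

{\it In Parts A and B, the field $K$ is algebraically closed and uncountable.}

\section{Finitary subalgebras}

\subsection{Two preliminary lemmas}

\begin{lemma}\label{scalars}
If $\fG$ is weakly Noetherian, then $\fG_F$ is weakly Noetherian over $F$, for any field extension $F$ of $K$.
\end{lemma}

\begin{proof}
Otherwise, some sequence $y_1,y_2,\ldots$ of $\fG_F$ generates a subalgebra with an infinite dimensional abelianization. The $y_i$ lie in $\fH_F$ for a subalgebra $\fH\subset\fG$ of countable dimension. Write $\fH=K\otimes_{K_0}\fH_0$, where $\fH_0$ is a Lie algebra over a countable subfield $K_0$ of $K$.

There is a countable field $F_0$, with $K_0\subset F_0\subset F$, such that all $y_i$ lie in $F_0\otimes_{K_0}\fH_0$. They generate there an $F_0$-subalgebra with an infinite dimensional abelianization. By our hypothesis on $K$, there is a $K_0$-embedding $F_0\to K$. Extending scalars along it, we get a subalgebra of $\fH$ with an infinite dimensional abelianization, a contradiction.
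\end{proof}

\begin{lemma}\label{finiterank}
Let $\ff$ be a Lie algebra of finite rank operators on a vector space over an algebraically closed field of characteristic zero. If $\ff$ is weakly Noetherian, then it is finite dimensional.
\end{lemma}

\begin{proof}
Let $\fc$ be an infinite dimensional subalgebra of $\ff$ and let $a\in\fc$. We claim that the centralizer of $a$ in $\fc$ is infinite dimensional.

The operator $a$ is algebraic, hence so is $\ad(a)$. Thus $\fc$ is a finite sum of generalized eigenspaces $\fc^\alpha$. For $\alpha\neq0$, the space $\fc^\alpha$ is isomorphic to the abelian section
$$\Big(\bigoplus_{k\ge1}\fc^{k\alpha}\Big)\Big/\Big(\bigoplus_{k\ge2}\fc^{k\alpha}\Big),$$
so it is finite dimensional. Therefore $\fc^0$ is infinite dimensional. Since $\ad(a)$ is nilpotent on $\fc^0$, the claim follows.

Assume that $\dim\ff=\infty$. Suppose that $a_1,\dots,a_m$ are linearly independent commuting elements whose common centralizer $\fc$ is infinite dimensional. Choose $a_{m+1}\in\fc$ outside their span. By the claim, $a_1,\dots,a_{m+1}$ have the same properties. Starting from $m=0$, we obtain an infinite dimensional abelian subalgebra, a contradiction.
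\end{proof}

\subsection{Finitary subalgebras are close to ideals}

We say that a subalgebra $\fn$ of a Lie algebra $\fH$ is {\it finitary} if each element of $\fn$ acts on $\fH/\fn$ with finite rank.

\begin{prop}\label{key}
Let $\fG$ be a weakly Noetherian Lie algebra, let $F$ be a field extension of $K$ and let $\fn$ be a finitary $F$-subalgebra of $\fG_F$. There is an ideal $\fa$ of $\fG$ such that
$$\fn\subset\fa_F\quad\text{and}\quad\dim_F\fa_F/\fn<\infty.$$
\end{prop}

\begin{proof}
We may replace $F$ by its algebraic closure. By Lemma \ref{scalars}, $\fG_F$ is weakly Noetherian. All dimensions are taken over $F$.

\smallskip\noindent{\it First step: construction of an ideal $\fb$ of $\fG_F$.}
By Lemma \ref{finiterank}, the image of $\fn$ in $\operatorname{End}(\fG_F/\fn)$ is spanned by finitely many operators of finite rank. Considering their images and their kernels, we get two facts:
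\begin{enumerate}
\item[(i)] $[\fG_F,\fn]$ is finite dimensional modulo $\fn$,
\item[(ii)] the normalizer $\fh$ of $\fn$ has finite codimension in $\fG_F$.
\end{enumerate}
Set
$$\fb=\{x\in\fG_F\mid [x,\fG_F]\text{ is finite dimensional modulo }\fn\}.$$
This subspace contains $\fn$. For $x\in\fb$ and $y\in\fG_F$, we have
$$[[x,y],\fG_F]\subset[x,\fG_F]+[y,[x,\fG_F]].$$
By (i), the right side is finite dimensional modulo $\fn$. So $\fb$ is an ideal.

\smallskip\noindent{\it Second step: proof that $\dim\fb/\fn<\infty$.}
In the section $(\fb\cap\fh)/\fn$, the centralizer of each element has finite codimension. If this section were infinite dimensional, we could choose inductively an infinite sequence of linearly independent commuting elements in it. Hence it is finite dimensional, and we conclude by (ii).

\smallskip\noindent{\it Third step: descent to $K$.}
We adapt the argument used in \cite[Section 3]{Ma} to show that closed ideals are characteristic. Let $\delta\in\Der_K F$ act on $\fG_F$ as $\delta\otimes1$. It induces an $F$-linear map $\fb\to\fG_F/\fb$ which vanishes on $[\fb,\fb]$. Thus $\fb'=\fb+\delta\fb$ is an $F$-subspace in which $\fb$, and therefore $\fn$, has finite codimension. The identity
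$$[x,\delta b]=\delta[x,b]-[\delta x,b]$$
shows that $\fb'$ is an ideal. By the definition of $\fb$, we get $\fb'\subset\fb$. So $\fb$ is stable under $\Der_K F$.

Set $\fa=\fb\cap\fG$ and suppose that $\fb\neq\fa_F$. Fix a basis of $\fG/\fa$. Choose a nonzero element of $\fb/\fa_F$ with as few nonzero coordinates as possible, one of them being $1$. By minimality, each $\delta$ kills it. Its coordinates are then algebraic over $K$, so they lie in $K$. This contradicts the definition of $\fa$. Therefore $\fb=\fa_F$.
\end{proof}

\begin{cor}\label{hereditary}
Let $\fG$ be a just-infinite weakly Noetherian Lie algebra. Any subalgebra $\fh$ of finite codimension is just-infinite.
\end{cor}

\begin{proof}
A nonzero ideal $\fc$ of $\fh$ acts trivially on $\fh/\fc$, so it is a finitary subalgebra of $\fG$. By Proposition \ref{key}, it has finite codimension in a nonzero ideal of $\fG$, hence in $\fG$.
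\end{proof}

\section{Proof of Theorem A}

\begin{proof}[Proof of Theorem A]
Let $F$ be the fraction field of $S(\fG)/P$, and write $\bar f$ for the image in $F$ of $f\in S(\fG)$. Let $\chi:\fG_F\to F$ be the $F$-linear form such that $\chi(x)=\bar x$ for $x\in\fG$. If $f$ is a polynomial in the linearly independent elements $x_1,\dots,x_m$ of $\fG$, with partial derivatives $f_1,\dots,f_m$, set
$$df=\sum_i\bar f_i\otimes x_i\in\fG_F.$$
Let $\fn$ be the $F$-span of $\{df\mid f\in P\}$. The space of K\"ahler differentials of $F$ is
\begin{equation}\label{kahler}
\Omega_{F/K}=\fG_F/\fn.
\end{equation}

We claim that $\fn$ is a finitary subalgebra. Let $f\in P$ and $x\in\fG$. The polynomial $\{x,f\}=\sum_i f_i\,[x,x_i]$ lies in $P$. Taking its image in $F$, and then its differential, we obtain
\begin{align}
\chi([x,df])&=0,\label{order0}\\
[x,df]+\sum_i\chi([x,x_i])\,df_i&\in\fn.\label{order1}
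\end{align}
By linearity, both relations hold for all $x\in\fG_F$. Relation \eqref{order0} means that $\chi([\fG_F,\fn])=0$. So the sum in \eqref{order1} vanishes for $x\in\fn$, and $\fn$ is a subalgebra. For arbitrary $x$, Relation \eqref{order1} gives
$$[x,df]\in\fn+Fx_1+\dots+Fx_m,$$
which proves the claim.

Let $\fa$ be the ideal provided by Proposition \ref{key}. By \eqref{kahler}, the differentials of the elements of $\fa$ span the finite dimensional subspace $\fa_F/\fn$ of $\Omega_{F/K}$. Since $K$ has characteristic zero, this is Assertion (b).

Write $S(\fG)$ as a polynomial ring over $S(\fa)$ in some variables $y_j\in\fG$. The inclusion $\fn\subset\fa_F$ means that $P$ is stable under all $\partial/\partial y_j$. Let $f=\sum c_\alpha y^\alpha$ be in $P$, with $c_\alpha\in S(\fa)$. For a monomial $y^\alpha$ of maximal degree in $f$, we get $\alpha!\,c_\alpha=\partial^\alpha f\in P$. By induction on the number of monomials, all $c_\alpha$ lie in $P$. This is Assertion (a).
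\end{proof}

\begin{cor}\label{dichotomy}
Let $\fG$ be a just-infinite weakly Noetherian Lie algebra and let $P\neq0$ be a prime Poisson ideal of $S(\fG)$. Then $S(\fG)/P$ has finite transcendence degree, and $P$ contains all bracket minors of large enough size.
\end{cor}

\begin{proof}
With the previous notations, $\fa\neq0$, so $\fn$ has finite codimension in $\fG_F$. The two assertions follow from \eqref{kahler} and \eqref{order0}.
\end{proof}

\part*{Part B: Proof of Theorem B}

\section{Subalgebras of finite codimension}

The first lemma rests on the argument of Duflo and Vergne, see \cite[1.11.7]{Di}.

\begin{lemma}\label{minors}
An infinite dimensional weakly Noetherian Lie algebra $\fG$ has nonzero bracket minors of every size.
\end{lemma}

\begin{proof}
Otherwise, the ranks of the linear forms on $\fG$ are bounded. Let $\lambda$ have maximal rank and let $V$ be a complement of $\fG^\lambda$. Take $\mu\in\fG^*$ and linearly independent $x,y\in\fG^\lambda$. For all $s\in K$, the form $(\lambda+s\mu)([\,,])$ is degenerate on $V\oplus Kx\oplus Ky$. In its Pfaffian, the coefficient of $s$ is a nonzero multiple of $\mu([x,y])$. Hence $\mu([x,y])=0$. So $\fG^\lambda$ is an abelian subalgebra of finite codimension, a contradiction.
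\end{proof}

\begin{lemma}\label{countable}
A weakly Noetherian Lie algebra $\fG$ has a countable family of characteristic ideals of finite codimension, such that any ideal of finite codimension contains one of them.
\end{lemma}

\begin{proof}
Let $\fb$ be an ideal of finite codimension and let $\fr/\fb$ be the solvable radical of $\fG/\fb$. Then $\fr$ is a finite, possibly empty, intersection of maximal ideals of finite codimension $>1$, and $\cD^k\fr\subset\fb$ for some $k$. By Theorem \ref{mathieu}(a), the ideals $\cD^k\fr$ of this form make a suitable family.
\end{proof}

\begin{prop}\label{dense}
Let $\fG$ be a just-infinite strongly Noetherian Lie algebra satisfying Condition (a) of Theorem B. Then $\fG$ has a subalgebra of finite codimension which is isomorphic to a dense subalgebra of a Cartan algebra.
\end{prop}

\begin{proof}
Choose a nonzero element $b_i$ in each ideal of the family of Lemma \ref{countable}. Since $P\cap\fG=0$, we can invert all $b_i$ in the domain $S(\fG)/P$. The resulting algebra has countable dimension, so its residue fields at maximal ideals are equal to $K$. Hence there is $\chi\in\fG^*$ at which $P$ vanishes and such that $\chi(b_i)\neq0$ for all $i$.

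By Corollary \ref{dichotomy}, $\fG^\chi$ has finite codimension. It contains no ideal $\fb$ of $\fG$ of finite codimension. Indeed $\chi$ would vanish on $[\fb,\fb]$, which contains some $b_i$.

Choose a chain of subalgebras
$$\fG=\fm_0\supset\fm_1\supset\dots\supset\fm_s=\fG^\chi,$$
each one maximal in the preceding one. Let $\fc_i$ be the largest ideal of $\fm_i$ contained in $\fm_{i+1}$. By Corollary \ref{hereditary}, $\fc_i$ is zero or has finite codimension.

Suppose that $\fc_i\neq0$ and that $\fm_i$ contains an ideal $\fb$ of $\fG$ of finite codimension. By Lemma \ref{countable}, $\fb\cap\fc_i$ contains a characteristic ideal of $\fb$ of finite codimension. This is an ideal of $\fG$ contained in $\fm_{i+1}$. As $\fm_s$ contains no such ideal, we conclude that $\fc_i=0$ for some $i$.

Theorem \ref{cartan} applies to this $\fm_i$. The subalgebra $[\fm_i,\fm_i]$ has finite codimension in $\fG$, and it is dense in $W_n$, $S_n$, $H_n$ or $K_n$.
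\end{proof}

\section{Dense subalgebras of the Cartan algebras}

In this section, $\cL$ is a just-infinite strongly Noetherian Lie algebra which is dense in a Cartan algebra $\fS\subset W_n$. We fix a finite generating set of $\cL$. Let $\cL(m)$ be the span of the commutators of length $\le m$ in these generators.

\subsection{An affine variety attached to $\cL$}

\begin{lemma}\label{model}
Let $F$ be a field of finite transcendence degree over $K$, endowed with finitely many $K$-derivations. Any finite subset $Z$ of $F$ lies in a finitely generated subalgebra stable under these derivations.
\end{lemma}

\begin{proof}
Enlarge $Z$ so that it contains a transcendence basis and the derivatives of its members. Differentiating minimal polynomials, we see that $K(Z)$ is stable. If $q\in K[Z]$ is a common denominator of the derivatives of the elements of $Z$, then $K[Z,q^{-1}]$ is stable.
\end{proof}

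Consider the symbol map
$$S(\cL)\to K[[t]][\xi_1,\dots,\xi_n],\qquad \sum a_i\,\partial/\partial t_i\mapsto\sum a_i\xi_i.$$
It is a Poisson morphism, so its kernel $P$ is a prime Poisson ideal, and $P\cap\cL=0$. The Poisson bracket of the target has rank $2n$, so $P$ contains the bracket minors of size $>2n$. By Lemma \ref{minors}, $P\ne0$. By Corollary \ref{dichotomy}, the fraction field $F$ of $S(\cL)/P$ has finite transcendence degree.

The Lie algebra $\cL$ is a subspace of $F$, and it acts on $F$ by derivations which extend the adjoint action. Applying Lemma \ref{model} to its generators, we get a finitely generated $\cL$-stable algebra $R$ with
$$\cL\subset R\subset F.$$
Set $X=\Spec R$. A closed point $p$ of $X$ defines the linear form $\chi_p:x\mapsto x(p)$ on $\cL$.

Choose a countable subfield $K_0$ of $K$ over which $\cL$, $R$ and the inclusion $\cL\subset R$ are defined. Thus $\cL=K\otimes_{K_0}\cL_0$ and $R=K\otimes_{K_0}R_0$, with $\cL_0\subset R_0$. Let $F_0\subset F$ be the fraction field of $R_0$. We call a closed point $p$ {\it generic} if the evaluation at $p$ is injective on $R_0$.

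\subsection{Stabilizers at generic points}

\begin{lemma}\label{onto}
Let $x$ be an element of a Cartan algebra, over any algebraically closed field of characteristic zero. If $x$ does not vanish at the origin, then $\ad(x)$ is surjective.
\end{lemma}

\begin{proof}
In suitable formal coordinates, $x=\partial/\partial t_1$. Hence the action of $x$ is surjective on vector fields and on differential forms. In the contact case, it is also surjective on the vector fields modulo the contact distribution, and this module is isomorphic to $K_n$. The adjoint module of $S_n$ is a quotient of the module of $(n-2)$-forms, and that of $H_n$ is a quotient of the module of functions. The lemma follows in the four cases.
\end{proof}

\begin{lemma}\label{generic}
Let $p\in X$ be generic and let $x,z\in\cL$. If $z\chi_p\neq0$ and $x(z\chi_p)=0$, then $\chi_p(x)=0$.
\end{lemma}

\begin{proof}
Let $E$ be an algebraically closed field containing $K[[t]][\xi]$, and let $\chi:\cL_E\to E$ be the $E$-linear extension of the symbol map. We first prove the statement for $\cL_E$ and $\chi$.

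The Taylor expansion
$$x=\sum a_i(t)\,\partial/\partial t_i\ \mapsto\ \tilde x=\sum a_i(t+s)\,\partial/\partial s_i$$
extends to a morphism $\cL_E\to\Der E[[s]]$. Its image lies in the Cartan algebra $\tilde\fS$ over $E$ defined by the translated volume, symplectic or contact form, if any. A linear change of the coordinates $s$ puts this form back in standard shape. So the spaces of $k$-jets of $\fS$ and of $\tilde\fS$ have the same dimension.

If the $k$-jets of some elements $x$ of $\cL$ are independent over $K$, then the $k$-jets of the corresponding $\tilde x$ are independent over $E$, as one sees by setting $t=0$ in a minor. Therefore $\cL_E$ has a dense image in $\tilde\fS$.

We have $\chi(x)=\langle\xi,\tilde x(0)\rangle$. Thus $\chi$ and $z\chi$ come from continuous linear forms on $\tilde\fS$. If $z\chi\neq0$ and $x(z\chi)=0$, then $\ad(\tilde x)$ is not surjective on $\tilde\fS$. By Lemma \ref{onto}, $\tilde x(0)=0$, hence $\chi(x)=0$.

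Now let $p$ be generic. The evaluation at $p$ embeds $F_0$ in $K$. A counterexample $(x,z)$ at $p$ is a solution in $K$ of a system
$$\chi([z,[x,w]])=0\ \ \forall w\in\cL_0,\qquad\chi([z,w_0])\neq0,\qquad\chi(x)\neq0,$$
for some $w_0\in\cL_0$. This system is polynomial in finitely many coordinates of $x$ and $z$ in a basis of $\cL_0$, and its coefficients lie in $F_0$. By the Nullstellensatz it has a solution in $E$, which has just been excluded.
\end{proof}

\subsection{Restriction to a curve}

\begin{lemma}\label{curve}
There is an irreducible curve $C\subset X$, with ideal $I\subset R$, such that
\begin{enumerate}
\item[(a)] $\cL\cap I$ has infinite codimension in $\cL$, and
\item[(b)] all closed points of $C$, except countably many, are generic.
\end{enumerate}
\end{lemma}

\begin{proof}
By Noether normalization, $R_0$ is a finite module over a polynomial ring $K_0[u]=K_0[u_1,\dots,u_r]$. Being torsion-free, it embeds in some $K_0[u]^e$. Since $\cL_0$ is infinite dimensional, its elements have unbounded degrees in $K_0[u]^e$.

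Choose $a,b\in K^r$ whose $2r$ coordinates are algebraically independent over $K_0$. The substitution $u=a+sb$ defines a map $K_0[u]\to K[s]$ which preserves degrees. So the image of $\cL$ in $K[s]^e$ is infinite dimensional. Hence so is its image in
$$R\otimes_{K[u]}K(s)=F_0\otimes_{K_0(u)}K(s),$$
through which the map $R\to K(s)^e$ factors.

This algebra is a finite product of finite field extensions of $K(s)$. The image of $\cL$ in one of these fields is infinite dimensional. Let $I$ be the kernel of the map from $R$ to that field. It defines an irreducible curve $C$ satisfying (a). Moreover $I\cap R_0=0$. So each of the countably many nonzero elements of $R_0$ has finitely many zeros on $C$, which proves (b).
\end{proof}

\begin{prop}\label{order4}
We have $\cL\cap I^4=0$.
\end{prop}

\begin{proof}
Let $U_0\subset U_1\subset\cdots$ be the usual filtration of $U(\cL)$, which acts on $\cL$ by the adjoint action. For $k\geq1$, set
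$$\cL^{[k]}=\{y\in\cL\mid U_{k-1}.y\subset I\}.$$
Since $\cL$ acts on $R$ by derivations, $\cL\cap I^k\subset\cL^{[k]}$. We will show that $\cL^{[4]}=0$.

\smallskip\noindent{\it First step: proof that $\cL^{[3]}/\cL^{[4]}$ is finite dimensional.}
Let $y,z\in\cL^{[3]}$ and $u\in U_3$. By the Leibniz rule, $u.[y,z]$ is a sum of terms $[u'.y,u''.z]$ in which $u'$ or $u''$ lies in $U_1$. Such a term belongs to $U_2.y$ or to $U_2.z$, hence to $I$. Thus
$$[\cL^{[3]},\cL^{[3]}]\subset\cL^{[4]},$$
and $\cL^{[3]}/\cL^{[4]}$ is an abelian section.

\smallskip\noindent{\it Second step: a finite dimensional space of linear forms.}
Assume that $\cL^{[4]}\neq0$. The intersection of all $\cL^{[k]}$ is an ideal of $\cL$ contained in $I$. By Lemma \ref{curve}(a) it has infinite codimension, so it is zero. Thus, for some $k\ge4$, there are $y'\in\cL^{[k]}$ and $x_1,\dots,x_k\in\cL$ such that $x_1\cdots x_k.y'\notin I$. Set
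$$y=x_5\cdots x_k.y',\qquad z=x_2x_3x_4.y.$$
Then $y\in\cL^{[4]}$ and $[x_1,z]\notin I$.

Let $B$ be the kernel of the map $\cL\to\cL^{[3]}/\cL^{[4]}$, $x\mapsto[x,y]$. By the first step, $B$ has finite codimension. For $x\in B$, we have
$$[x,z]\in x_2x_3x_4.[x,y]+U_3.y\subset I.$$
So the linear forms $z\chi_p$, for $p\in C$, all vanish on $B$. Therefore they span a finite dimensional space $T$.

\smallskip\noindent{\it Third step: the contradiction.}
Let $J_p\subset R$ be the maximal ideal of a point $p$. For all $x\in\cL$, the form $x(z\chi_p)$ vanishes on $\cL\cap J_p^3$. Hence $z\chi_p$ has finite rank. Since $T$ is spanned by finitely many of these forms, it is annihilated by a subalgebra $\fh$ of finite codimension in $\cL$.

As $[x_1,z]\notin I$, we have $z\chi_p\neq0$ for all but finitely many $p\in C$. By Lemmas \ref{generic} and \ref{curve}(b), the elements of $\fh$ vanish at infinitely many points of $C$. Thus $\fh\subset I$, which contradicts Lemma \ref{curve}(a).
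\end{proof}

\begin{cor}\label{linear}
We have $\dim\cL(m)=O(m)$, and $n=1$.
\end{cor}

\begin{proof}
Filter $R$ by the degree in a finite set of generators. Each generator of $\cL$ raises the degree by a bounded amount, so the elements of $\cL(m)$ have degree $O(m)$. The algebra $R/I^4$ has Krull dimension one, hence linear growth. The first assertion follows from Proposition \ref{order4}.

Let $\cL_{\geq k}$ and $\fS_{\geq k}$ consist of the vector fields whose coefficients vanish to order $>k$ at the origin. The Lie algebra $\cL_{\ge1}$ is finitely generated. Modulo $\cL_{\geq m}$, it is spanned by the commutators of length $<m$ in its generators. By density,
$$\dim\fS_{\ge1}/\fS_{\ge m}=\dim\cL_{\ge1}/\cL_{\ge m}=O(m).$$
For a Cartan algebra, the left side grows like $m^n$. Hence $n=1$.
\end{proof}

\subsection{The case of one variable}

\begin{prop}\label{KN}
The Lie algebra $\cL$ embeds in a Krichever-Novikov algebra.
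\end{prop}

\begin{proof}
By Corollary \ref{linear}, $\cL$ is dense in $W_1=K[[t]]\partial$. We use a classical identity, see \cite{Ra}. For $x_i=f_i\partial$, the operator
$$\sum_{\sigma}\operatorname{sgn}(\sigma)\,\ad(x_{\sigma(1)})\ad(x_{\sigma(2)})\ad(x_{\sigma(3)}),$$
where $\sigma$ runs over the permutations of $\{1,2,3\}$, is the multiplication by $-2\operatorname{Wr}(f_1,f_2,f_3)$. Here $\operatorname{Wr}$ denotes the Wronskian. Indeed each term involves three derivatives in all, and skew-symmetry forces them to fall on the $f_i$ with orders $0,1,2$. The constant is found by taking $f_i=1,t,t^2$.

Consequently $\cL$ is stable under multiplication by the Wronskians of its elements, and each such multiplication sends $\cL(m)$ into $\cL(m+c)$ for some constant $c$. Two algebraically independent Wronskians would force $\dim\cL(m)$ to grow at least quadratically. On the other hand $\operatorname{Wr}(1,t,t^3)=6t$, so by density some Wronskian $w$ of elements of $\cL$ is not constant. Therefore these Wronskians generate a subfield $F'$ of $K((t))$ of transcendence degree one.

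The commutator of $\ad(x)$ with the multiplication by a function $g$ is the multiplication by $x(g)$. So the identity above shows that the span of the Wronskians is $\cL$-stable, and $\cL$ acts on $F'$. By Lemma \ref{model}, $w$ lies in a finitely generated $\cL$-stable subalgebra of $F'$. After inverting one element, it is the ring of functions on a smooth affine curve $Y$. The morphism $\cL\to\Vect_Y$ is injective, because $x(w)\neq0$ for all $x\neq0$.
\end{proof}

\section{Proof of Theorem B}

\begin{proof}[Proof of Theorem B]
{\it Proof that (a) implies (c).}
Let $\cL$ be the subalgebra of finite codimension given by Proposition \ref{dense}. It is just-infinite by Corollary \ref{hereditary}. By Proposition \ref{KN} and Theorem \ref{BI}, it embeds with finite codimension in a Krichever-Novikov algebra.

\smallskip\noindent{\it Proof that (c) implies (a).}
Let $\fh$ be a subalgebra of finite codimension in both $\fG$ and $\Vect_X$. Choose $p\in X$ and $h\in\fh$ with $h(p)\neq0$. Extend the evaluation map $\fh\to T_pX\simeq K$ to a form $\chi\in\fG^*$. It has finite rank, so $P(\chi)$ contains all bracket minors of large size. By Lemma \ref{minors}, $P(\chi)\ne0$.

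The ideal $P(\chi)\cap\fh$ of $\fh$ consists of vector fields vanishing at $p$. On such vector fields, $\ad(h)$ lowers the order of vanishing by exactly one. So this ideal is zero, and $P(\chi)\cap\fG$ is a finite dimensional ideal of $\fG$. Hence $P(\chi)\cap\fG=0$.

\smallskip\noindent{\it Proof that (a) implies (b).}
Let $F$ be the fraction field of $S(\fG)/P$. The action of $\fG$ on $F$ is faithful, since $\fG\subset F$ and $\fG$ has no center. By Corollary \ref{dichotomy}, $\Der_K F$ has finite dimension over $F$. So $\fG_F\to\Der_K F$ is not injective.

\smallskip\noindent{\it Proof that (b) implies (a).}
Let $\pi:\fG_F\to\Der_K F$ be the given map, with kernel $\fn\neq0$ and image $V$. Let $\zeta=\sum f_i\otimes x_i$ be in $\fn$. For $y\in\fG$, expand the relation $[y,\sum f_ix_i]=0$ in $\Der_K F$. We get
$$\pi([y,\zeta])=-\sum_i\pi(y)(f_i)\,x_i,$$
where the bracket is the $F$-linear one of $\fG_F$. By linearity, this holds for all $y\in\fG_F$. It shows that $\fn$ is a finitary subalgebra. By Proposition \ref{key}, $V$ has finite dimension $r$ over $F$.

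The Lie algebra $\fG$ acts by derivations on the domain $S_F(V)$. Thus the kernel $P$ of $S(\fG)\to S_F(V)$ is a prime Poisson ideal, and $P\cap\fG=0$. Write $x=\sum a_i(x)e_i$ in a basis $e_1,\dots,e_r$ of $V$. For $x,y\in\fG$, we have
$$[x,y]=\sum_j a_j(x)\Big(\sum_i e_j(a_i(y))\,e_i\Big)+\sum_i a_i(y)\,[x,e_i].$$
This is a sum of $2r$ products of a function of $x$ by a function of $y$. So $P$ contains the bracket minors of size $>2r$, and $P\neq0$ by Lemma \ref{minors}.
\end{proof}

\part*{Part C: Proof of Theorem C}

{\it From now on, $K$ is any field of characteristic zero.}

\section{Invariant bilinear forms}

Let $B(\fG)$ be the space of invariant symmetric bilinear forms on $\fG$. The next lemma is part of a known exact sequence, see \cite{Ko,Pi}. We include the computation.

\begin{lemma}\label{koszul}
For any Lie algebra $\fG$, we have
$$\dim B(\fG)\le\dim H^3(\fG,K)+\dim H^1(\fG,\fG^*).$$
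\end{lemma}

\begin{proof}
For $\beta\in B(\fG)$, the form $\beta([x,y],z)$ is a $3$-cocycle. This defines the Koszul map $\kappa:B(\fG)\to H^3(\fG,K)$.

We view the $1$-cochains with values in $\fG^*$ as bilinear forms $c$ on $\fG$. The cocycles are those for which
$$\Delta c(x,y,z)=c([x,y],z)+c(y,[x,z])-c(x,[y,z])$$
vanishes. The coboundaries are the forms $\lambda([x,y])$, which are alternating. So the symmetric part of a cocycle depends only on its class in $H^1(\fG,\fG^*)$.

For $\beta\in B(\fG)$ and for an alternating form $\omega$, we have
\begin{align*}
\Delta\beta(x,y,z)&=-\beta([x,y],z),\\
\Delta\omega(x,y,z)&=\omega([x,y],z)+\omega([y,z],x)+\omega([z,x],y).
\end{align*}
If $\kappa(\beta)=0$, there is therefore an alternating form $\omega$ such that $\beta+\omega$ is a cocycle. Hence each element of $\operatorname{Ker}\kappa$ is the symmetric part of a class in $H^1(\fG,\fG^*)$, and the inequality follows.
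\end{proof}

\begin{proof}[Proof of Theorem C]
Assume that $U(\fG)$ is Noetherian. Then $\fG$ is finitely generated as a Lie algebra, hence as a $\fG$-module. So the modules $K$ and $\fG$ have resolutions by free modules of finite rank. It follows that $H_3(\fG,K)$ and $H_1(\fG,\fG)$ are finite dimensional. Their duals are $H^3(\fG,K)$ and $H^1(\fG,\fG^*)$. By Lemma \ref{koszul}, $B(\fG)$ is finite dimensional.

Let $\fm_1,\dots,\fm_s$ be distinct ideals with simple finite dimensional quotients. The morphism $\fG\to\prod_i\fG/\fm_i$ is surjective. So the Killing forms of the factors, which are nonzero, pull back to linearly independent elements of $B(\fG)$. Thus $s\le\dim B(\fG)$.

If $\fG$ is residually semisimple, it embeds in the product of these finitely many quotients, so it is finite dimensional.
\end{proof}

\section{Conclusion}\label{Concl}

\subsection{New cases of the Sierra-Walton conjecture}

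\begin{cor}\label{SW}
Let $K$ be algebraically closed and uncountable. If a just-infinite Lie algebra $\fG$ satisfies Condition (a) or Condition (b) of Theorem B, then $U(\fG)$ is not Noetherian.
\end{cor}

\begin{proof}
Otherwise $\fG$ is strongly Noetherian. By Theorem B, it shares an infinite dimensional subalgebra with a Krichever-Novikov algebra. This contradicts Theorem \ref{BI}.
\end{proof}

\subsection{Reduction of the conjecture to two cases}

\begin{cor}\label{2cases}
Let $\fG$ be an infinite dimensional Lie algebra such that $U(\fG)$ is Noetherian. Then $\fG$ has a just-infinite section $\fH$ which is simple or residually nilpotent.

If $K$ is algebraically closed and uncountable, then moreover
\begin{enumerate}
\item[(a)] each nonzero prime Poisson ideal of $S(\fH)$ contains an ideal of $\fH$ of finite codimension, and
\item[(b)] for each faithful action of $\fH$ by $K$-derivations on a field $F$, the map $F\otimes\fH\to\Der_K F$ is injective.
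\end{enumerate}
\end{cor}

\begin{proof}
Let $\fH$ be the section given by Theorem \ref{mathieu}(b). Its enveloping algebra is Noetherian, so Theorem C shows that it is not residually semisimple. Assertions (a) and (b) follow from Corollary \ref{SW}.
\end{proof}

For instance, in a simple complex counterexample $\fH$, all nonzero coadjoint orbits would be dense. The only prime Poisson ideals of $S(\fH)$ would be zero and the augmentation ideal. Our methods do not decide whether an infinite dimensional Lie algebra of this kind can have a Noetherian enveloping algebra.

\end{document}
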